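\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dep}{\operatorname{depth}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1:}}

\title{Deterministic Dynamic Discrepancy:\\ Chernoff-like Bounds with Doubly Logarithmic Recourse}
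\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the guarantees of a random coloring can be maintained deterministically while an adaptive adversary inserts and deletes elements, by recoloring very few elements per update. For a system of $m$ sets on $N$ elements, we maintain discrepancy $O(\sqrt{N\log(mN)})$ with $O(\log\log N)$ amortized recourse. When $N\le m\cdot\poly(\log m)$, we maintain Spencer's optimal $O(\sqrt m)$ bound with polylogarithmic recourse. In this regime, this answers the question of [Gupta, Gurunathan, Krishnaswamy, Kumar, and Singla SODA'22] on near-optimal discrepancy with small recourse. Their algorithm has recourse $\tilde O(m)$, and for $N=m$ the best bound that we are aware of is the $\tilde O(\sqrt m)$ obtained by periodic recomputation. Our method extends to rounding a moving fractional vector with Bernstein-like errors, and to arbitrary norms. Our results bound recourse only; the algorithms are not computationally efficient.

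Our approach is to keep the coloring balanced against a much larger family of tests, generated from the constraints by repeated averaging and clipping. A minimax argument shows that any $s$ updates can then be repaired by $O(s)$ fractional recolorings, with essentially no increase in discrepancy, at the price of one layer of clipping. We then show that random signs pass all these tests, even with polynomially many layers.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Random colorings and randomized rounding, analyzed by Chernoff and union bounds, are among the most widely used tools in algorithm design. If the input changes over time in a way that was fixed in advance, they need no maintenance: each element simply keeps its random choice. This fails once the changes may depend on the current solution. By deleting the red elements of a set, an adversary makes the set monochromatic. Some recoloring is therefore necessary, but each recoloring affects many other sets. In this paper, we show that $O(\log\log N)$ recolorings per update suffice to retain the Chernoff bound, for arbitrary set systems and without any randomness.

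\subsection{Background: recourse, and typical dynamic setups}

\noindent\textbf{Recourse in dynamic algorithms:} A dynamic algorithm outputs a solution after every update. Its \emph{amortized recourse} is at most $r$ if, for every $T$, it revises at most $rT$ earlier decisions during the first $T$ updates. As usual for online algorithms, computation is not restricted. An \emph{adaptive} adversary chooses each update after seeing all earlier solutions. The guarantees of a deterministic algorithm automatically hold against such an adversary.

\para{Typical setups} We have two scenarios in mind.
\begin{itemize}
\item \textbf{Balancing.} Vectors $a_j\in[-1,1]^m$ are inserted and deleted. We maintain signs $x_j\in\{-1,1\}$ for the vectors that are present, and we want the \emph{discrepancy} $\|\sum_j x_ja_j\|_\infty$ to be small. Set systems are the case where $a_j$ is the incidence vector of element $j$. For $N$ fixed vectors, random signs give $O(\sqrt{N\log m})$. Spencer's theorem~\cite{Spe85} gives $O(\sqrt{n\log(2m/n)})$, where $n=\min(N,m)$.
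\item \textbf{Rounding.} Another algorithm maintains a fractional solution $p$ of a linear program with small $\ell_1$ movement; see, e.g., \cite{BBLS23}. We want an integral vector $q$ with $Aq\approx Ap$, as in randomized rounding~\cite{RT87}, whose movement is comparable to that of $p$.
\end{itemize}

\subsection{State of the art in dynamic discrepancy}

\noindent\textbf{Recomputation:} One update changes the discrepancy by at most $1$. Hence, recomputing a good coloring every $\sqrt N$ updates gives near-optimal discrepancy with recourse $O(\sqrt N)$ when $N\le m$. For general set systems with $N=m$, we do not know of an earlier bound that improves on this by more than logarithmic factors against an adaptive adversary.

\para{Linear algebra} Gupta, Gurunathan, Krishnaswamy, Kumar, and Singla~\cite{GGKKS22} introduced fully dynamic vector balancing against adaptive adversaries. They asked whether near-optimal discrepancy is possible with a small amount of recourse. By maintaining a tree of basic feasible solutions, they obtained discrepancy $O(\sqrt m)$ with recourse $O(m\log N)$, in polynomial time. This is strong when $N\gg m$, which is their focus, but for $N=O(m)$ it allows changing every sign after every update. Akbas and Sra~\cite[Appendix A.2]{AS26} give a related scheme for signed sums of matrices.

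\para{Special structure} Polylogarithmic recourse is obtained in~\cite{GGKKS22} in two cases. One is the case without deletions. The other is edge orientation, where each vector has two nonzero entries and expander pruning~\cite{SW19} applies. Rounding against adaptive adversaries is also known for fractional matchings~\cite{Waj20}. Another line of work refreshes random choices proactively, in order to bound how far an adversary can skew them~\cite{BBG22,HP26}. To our knowledge, it does not give additive errors of order $\sqrt N$ for general set systems.

\subsection{Our results}

\noindent\textbf{A basic version, for set systems:} We begin with the simplest form of our result.

\begin{theorem}[Dynamic set balancing]\label{thm:basic}
Consider $m$ sets, where elements are inserted, together with their memberships, and deleted. Suppose that at most $N\ge4$ elements are present at any time. There is a deterministic algorithm that maintains a two-coloring with discrepancy $O(\sqrt{N\log(mN)})$ and amortized recourse $O(\log\log N)$.
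\end{theorem}

For $N^{1.01}\le m\le 2^N$, this discrepancy is optimal even for static set systems~\cite{Mat99}. Recourse $\Omega(1)$ is needed already for a single set.

\para{The general setup} An \emph{item} $j$ has a fixed vector $a_j\in[-1,1]^m$, with entries $a_{ij}$, and a value $p_j\in[0,1]$. Initially there are no items. An \emph{update} is one of the following.
\begin{itemize}
\item[(1)] A new item is inserted, with any vector and any value.
\item[(2)] An item is deleted.
\item[(3)] The vector $p$ of values is moved by at most $1$ in $\ell_1$ norm.
\end{itemize}
Items that are present are called \emph{live}, and $A$ is the matrix whose columns are their vectors. After each update we output $q_j\in\{0,1\}$ for every live item. The recourse of the update is the number of items that are live before and after it and whose $q_j$ changes. The \emph{error} is $A(q-p)$. Balancing is the case $p_j=1/2$, with $x_j=2q_j-1$.

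An arbitrary trajectory of $p$ can be cut into pieces of length $1$, which adds at most $1$ to each entry of the error. Thus our recourse bounds are also bounds per unit of $\ell_1$ movement.

\para{Main results: Chernoff-like bounds} Our first result implies Theorem~\ref{thm:basic}.

\begin{theorem}[Chernoff-Like Bound]\label{thm:chernoff}
Let $M$ denote the current value of $\max(4,\|p\|_1)$, and let $M^*$ be its largest value so far. There is a deterministic algorithm with amortized recourse $O(\log\log M^*)$ that maintains
\[\|A(q-p)\|_\infty=O\big(\sqrt{M\log(mM)}\big).\]
For every $\eta\in(0,1/2]$, there is also one with amortized recourse $O(\log(1/\eta))$ that maintains
\[\|A(q-p)\|_\infty=O\big(M^{1/2+\eta}\sqrt{\log(mM)}\big).\]
\end{theorem}

In particular, constant recourse suffices for any exponent above $1/2$. Neither bound depends on the number of items, so $p$ may be spread thinly over a huge ground set.

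\para{Main results: Bernstein-like bounds and other norms} With logarithmic recourse, each constraint gets its own error bound.

\begin{theorem}[Bernstein-Like Bound]\label{thm:bernstein}
Suppose we are given $M\ge4$ and $\sigma_1,\dots,\sigma_m\ge0$ such that, at all times, $\|p\|_1\le M$ and $\sum_jp_ja_{ij}^2\le\sigma_i^2$ for all $i$. There is a deterministic algorithm with amortized recourse $O(\log M)$ that maintains, for every $i\in[m]$,
\[\Big|\sum_ja_{ij}(q_j-p_j)\Big|\le\lambda(\sigma_i+\lambda),\qquad\text{where }\lambda=O\big(\log^{5/2}(mM)\big).\]
\end{theorem}

For example, a set that never has more than $\Delta$ live elements has discrepancy $\tilde O(\sqrt\Delta)$. Also, let $A$ be nonnegative and let $p$ always satisfy the packing constraints $Ap\le b$. If $\eps\le1$ and every $b_i\ge4\lambda^2/\eps^2$, then $q$ always satisfies $Aq\le(1+\eps)b$.

\begin{theorem}[Arbitrary Norms]\label{thm:norms}
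Let the vectors lie in any finite-dimensional normed space. Suppose we are given $N\ge4$ and $\rho>0$ such that, at all times, at most $N$ items are live and $\E\|\sum_j\eps_ja_j\|\le\rho$ for uniformly random signs $\eps_j$. There is a deterministic algorithm with amortized recourse $O(\log N)$ that maintains
\[\|A(q-p)\|=O\big(\rho\log^2N\sqrt{\log\log N}\big).\]
\end{theorem}

Thus any bound on random signed sums, such as a matrix Chernoff bound, can be maintained up to a polylogarithmic factor.

\para{Main results: Spencer's bound} Finally, we can do better than random signs.

\begin{theorem}[Spencer's Bound]\label{thm:spencer}
Consider balancing with a given bound $N$ on the number of live vectors, and let $n=\min(N,m)$. There is a deterministic algorithm that maintains discrepancy $O(\sqrt{n\log(2m/n)})$ with amortized recourse $O\big((N/n)^{3/2}\log^{11}(2mN)\big)$.
\end{theorem}

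For $N\le m\cdot\poly(\log m)$, this is discrepancy $O(\sqrt m)$ with recourse $\poly(\log m)$.

\subsection{What remains open}

First, we do not obtain discrepancy $\tilde O(\sqrt m)$ with polylogarithmic recourse when $N$ is polynomially larger than $m$. Second, the bounds $\sigma_i$ and $\rho$ must hold at all times, so the guarantee for a set does not improve when the set becomes small. Third, our algorithms use exhaustive search. We do not know whether the same recourse is possible in polynomial time.

\section{An overview of our method}\label{sec:overview}

We explain the ideas for Theorem~\ref{thm:basic}, with deletions only. The formal proofs do not rely on this section.

\subsection{Repairing one batch of deletions}

Let $x$ be the current coloring, and suppose that $s$ elements are deleted. We respond by \emph{pruning}, that is, by moving other entries of $x$ toward $0$, at total cost $O(s)$. The possible responses form a convex set. By the minimax theorem, it is enough to handle one convex combination $g$ of the rows of $A$ and their negatives, with a response that may depend on $g$.

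For a single $g$, the natural response is to prune the $O(s)$ elements with the largest contributions $x_jg_j$. Let $\theta$ be the contribution at which we stop. The deleted elements may have had contributions far below $-\theta$, so it is unclear that this makes up for them. We therefore compare with a different vector: let $g'$ be $g$ with all entries clipped to $[-\theta,\theta]$. Under $g'$, each deletion raises the sum by at most $\theta$, and each pruning lowers it by $\theta$. On the remaining elements, $x_jg_j\le x_jg'_j$. Hence, the value of $g$ after the repair is at most the value of $g'$ before the deletions.

\subsection{Random signs pass the clipped tests}

To survive one batch, the coloring should thus be balanced against clipped averages of rows. To survive two batches, it should be balanced against clipped averages of those, and so on. The resulting tests are deep neural networks with $\ell_1$-bounded weights. We use the standard layer-by-layer analysis of such networks~\cite{BM02,NTS15,GRS18}: neither a convex hull nor a fixed contraction increases the expected maximum correlation with a random vector.

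The choice of $\theta$ does cost something in each layer, and Theorem~\ref{thm:basic} needs polynomially many layers. To pay for these, we label each test with a bound on its magnitude, and we clip only when this at least halves the label. In the analysis, each test receives a bonus proportional to its label. Clipping at $\theta$ gives up an amount of bonus proportional to $\theta$. The clipped tests have fluctuations of order only $\theta\sqrt N$, and the lost bonus outweighs these.

\subsection{From one batch to many}

After pruning, we round back to signs. This changes $O(s)$ signs and adds an error $\tilde O(\sqrt s)$. We can therefore afford roughly $\sqrt{N/s}$ batches of size $s$ in a row. After that, we return to an earlier coloring and treat all these updates as one batch of size roughly $\sqrt{Ns}$. Going from batch size $1$ to batch size $N$ in this way takes $O(\log\log N)$ levels, and each level costs constant amortized recourse.

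For Theorem~\ref{thm:spencer}, we start from a Spencer coloring and control only the \emph{change} in $Ax$. If there are few updates, each clipping affects few coordinates. The difference between a test and its unclipped version then has much smaller correlation with random signs.

\section{Preliminaries}

\noindent\textbf{Notation:} Vectors indexed by items are extended by zeros to all other items. We say that $v$ is a \emph{shrinking} of $u$ if each $v_j$ lies between $0$ and $u_j$. We write $\clip_\theta(y)=\max(-\theta,\min(\theta,y))$ and apply it coordinatewise. The letter $\gamma$ denotes a standard Gaussian vector of the appropriate dimension.

\para{Gaussian processes} We use three standard facts.

\begin{fact}[Sudakov--Fernique inequality with offsets~\cite{Vit00}]\label{fact:sf}
Let $(u_t)$ and $(v_t)$ be bounded families in Euclidean spaces, and let $(b_t)$ be a bounded family of reals. If $\|u_t-u_{t'}\|_2\le\|v_t-v_{t'}\|_2$ for all $t,t'$, then
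$\E\sup_t(\ip\gamma{u_t}+b_t)\le\E\sup_t(\ip\gamma{v_t}+b_t)$.
\end{fact}

\begin{fact}[Gaussian concentration~\cite{BLM13}]\label{fact:conc}
If $F,F_1,\dots,F_K$ are $\sigma$-Lipschitz functions of $\gamma$ and $y\ge0$, then
\[\E\max_iF_i\le\max_i\E F_i+\sigma\sqrt{2\ln K}\qquad\text{and}\qquad\E(F-\E F-y)_+\le2\sigma e^{-y^2/(2\sigma^2)}.\]
\end{fact}

\begin{fact}[Symmetrization~\cite{LT91}]\label{fact:sym}
Let $Q$ have independent $0/1$ entries, let $z$ be a fixed $0/1$ vector, and let $Z=\{j:Q_j\ne z_j\}$. Let $\gamma_Z$ be an independent Gaussian vector with its entries outside $Z$ set to zero. Then $\E\Phi(Q-\E Q)\le3\,\E\Phi(\gamma_Z)$ for every seminorm $\Phi$.
\end{fact}

Indeed, symmetrizing the variables $Q_j-z_j$ costs a factor $2$, and replacing the random signs by Gaussians costs a factor $\sqrt{\pi/2}$.

\para{Tests} A \emph{test} is a function $g$ from the set of possible vectors to $[-1,1]$. We write $g_j=g(a_j)$ and $\ip ug=\sum_ju_jg_j$. In particular, a test is defined also on items that have not yet arrived. Let $\delta=2^{-k}$ for an integer $k\ge0$, and let $\Theta=\{1,1/2,\dots,\delta\}$.

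\begin{definition}\label{def:family}
A \emph{test family with floor $\delta$} is a sequence $\G_0\subseteq\G_1\subseteq\cdots$ of nonempty convex sets of tests, each closed under negation, with the following property. For every $g\in\G_d$ and $\theta\in\Theta$, there is $\theta'\in[\theta,2\theta]$ with $\clip_{\theta'}g\in\G_{d+1}$. For a vector $u$ and a finite set $Z$ of items, let
\[\Phi_d(u)=\sup_{g\in\G_d}\ip ug\qquad\text{and}\qquad w_d(Z)=\E\Phi_d(\gamma_Z).\]
\end{definition}

Each $\Phi_d$ is a seminorm, and $\Phi_d\le\Phi_{d+1}$. The \emph{standard base} is the convex hull $\G_0$ of the $m$ coordinate functions and their negatives. For it, $\Phi_0(u)=\|Au\|_\infty$.

\section{Proof of the key lemma}

In this section we prove the following lemma, and we construct two test families to which we will apply it.

\begin{lemma}[\textbf{The Pruning Lemma}]\label{lem:pruning}
Fix a test family with floor $\delta$, and let $d\ge0$. Let $e$ and $u$ be finitely supported vectors with $\|e-u\|_1\le s$. Then there is a shrinking $v$ of $u$ such that
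\[\|u-v\|_1\le4s\qquad\text{and}\qquad\Phi_d(v)\le\Phi_{d+1}(e)+2\delta s.\]
\end{lemma}

Let $Y$ be the set of shrinkings $v$ of $u$ with $\|u-v\|_1\le4s$. It is compact and convex. We first deal with a single test.

\begin{claim}\label{cl:one}
For every test $g$, there are $\theta\in\Theta$ and $v\in Y$ such that
\begin{enumerate}
\item[(a)] $\sum_{j:\,\sgn(u_j)g_j>\theta}|u_j|\le4s$, and
\item[(b)] $\ip vg\le\ip e{\clip_{\theta'}g}+2\delta s$ for every $\theta'\in[\theta,2\theta]$.
\end{enumerate}
\end{claim}

\begin{proof}
Write $c_j=\sgn(u_j)g_j$. Let $\theta$ be the smallest element of $\Theta$ that satisfies (a); note that $\theta=1$ satisfies it. Starting from $u$, set to zero all entries with $c_j>\theta$. If $\theta=\delta$, call the result $v$. If $\theta>\delta$, then (a) fails for $\theta/2$. In that case, continue by shrinking entries with $\theta/2<c_j\le\theta$ until the total change is exactly $4s$, and call the result $v$. In both cases, $v\in Y$.

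Let $g'=\clip_{\theta'}g$. If $v_j\ne0$, then $c_j\le\theta\le\theta'$, so $c_j\le\clip_{\theta'}(c_j)$ and hence $v_jg_j\le v_jg'_j$. Therefore
\[\ip vg\le\ip v{g'}=\ip e{g'}+\ip{u-e}{g'}-\ip{u-v}{g'}.\]
We have $\ip{u-e}{g'}\le2\theta s$. Every entry that we changed has $\sgn(u_j)g'_j\ge\theta/2$, so $\ip{u-v}{g'}\ge(\theta/2)\|u-v\|_1$. If $\theta>\delta$, this is $2\theta s$, and it cancels the middle term. If $\theta=\delta$, it is nonnegative, and the middle term is at most $2\delta s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pruning}]
For $g\in\G_d$, apply Claim~\ref{cl:one}, and choose $\theta'$ as in Definition~\ref{def:family}. This shows that $\min_{v\in Y}\ip vg\le\Phi_{d+1}(e)+2\delta s$. Since $\ip vg$ is bilinear, $Y$ is compact and convex, and $\G_d$ is convex, the minimax theorem gives
\[\min_{v\in Y}\Phi_d(v)=\sup_{g\in\G_d}\min_{v\in Y}\ip vg\le\Phi_{d+1}(e)+2\delta s.\qedhere\]
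\end{proof}

\para{The full family} Given any base $\G_0$, the \emph{full family} is defined by
\[\G_{d+1}=\conv\{\clip_\theta g:\ g\in\G_d,\ \theta\in\Theta\}.\]
This is a test family, as clipping is odd and $\clip_1g=g$. It suffices for logarithmically many layers.

\begin{lemma}\label{lem:full}
Let $\sigma(Z)=\sup_{g\in\G_0}(\sum_{j\in Z}g_j^2)^{1/2}$. For the full family,
\[w_d(Z)\le w_0(Z)+d\,\sigma(Z)\sqrt{2\ln(k+1)}.\]
\end{lemma}

\begin{proof}
Clipping and averaging do not increase the largest Euclidean norm on $Z$. Hence, for each $\theta\in\Theta$, the function $F_\theta=\sup_{g\in\G_d}\ip{\gamma_Z}{\clip_\theta g}$ is $\sigma(Z)$-Lipschitz. Since $\clip_\theta$ is $1$-Lipschitz, Fact~\ref{fact:sf} gives $\E F_\theta\le w_d(Z)$. As $w_{d+1}(Z)=\E\max_\theta F_\theta$, Fact~\ref{fact:conc} shows that each layer adds at most $\sigma(Z)\sqrt{2\ln(k+1)}$.
\end{proof}

\para{The labeled family} Let $\G_0$ be the standard base. We define sets of pairs $(g,\alpha)$, where $g$ is a test and $\alpha\in(0,1]$ is its \emph{label}. Let $\T_0=\G_0\times\{1\}$, and let
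\[\T_{d+1}=\conv\Big(\T_d\cup\{(\clip_\theta g,\ \theta):\ (g,\alpha)\in\T_d,\ \theta\in\Theta,\ \alpha\ge2\theta\}\Big).\]
By induction, $|g|\le\alpha$ everywhere for each $(g,\alpha)\in\T_d$. The \emph{labeled family} consists of the sets $\G_d$ of first components of $\T_d$. It is a test family: if $\alpha\ge2\theta$, then $\clip_\theta g\in\G_{d+1}$, and otherwise $\clip_{2\theta}g=g\in\G_{d+1}$. For this family, the number of layers enters only through a logarithm.

\begin{lemma}\label{lem:labeled}
Let $K=(d+1)(2m+dk)$. For the labeled family,
$w_d(Z)\le2\sqrt{2|Z|\ln K}+2\sqrt{|Z|}$.
\end{lemma}

\begin{proof}
Assume that $Z\ne\emptyset$. Set $\kappa=\sqrt{2|Z|\ln K}$ and $\beta=2\sqrt{|Z|}\,e^{-\kappa^2/(2|Z|)}=2\sqrt{|Z|}/K$. For $r\ge0$ and $\theta\in\Theta\setminus\{1\}$, define
\[F_r=\sup_{(g,\alpha)\in\T_r}\big(\ip{\gamma_Z}g+\kappa\alpha\big),\qquad
F_{r,\theta}=\sup_{(g,\alpha)\in\T_r,\ \alpha\ge2\theta}\ip{\gamma_Z}{\clip_\theta g}+\kappa\theta.\]
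Let $\mu_r=\E F_r$. The expression maximized in $F_r$ is linear in $(g,\alpha)$, so
\begin{equation}\label{eq:max}
F_{r+1}=\max\big(F_r,\ \max_\theta F_{r,\theta}\big).
\end{equation}
In particular, $\mu_r$ is nondecreasing in $r$.

In the definition of $F_{r,\theta}$, we have $\kappa\theta\le\kappa\alpha-\kappa\theta$. Fact~\ref{fact:sf}, with offsets $\kappa\alpha$, therefore gives
\[\E F_{r,\theta}\le\E\sup_{(g,\alpha)\in\T_r}\big(\ip{\gamma_Z}{\clip_\theta g}+\kappa\alpha\big)-\kappa\theta\le\mu_r-\kappa\theta.\]
Moreover, $F_{r,\theta}$ is $\theta\sqrt{|Z|}$-Lipschitz. By Fact~\ref{fact:conc} with $y=\kappa\theta$, we get $\E(F_{r,\theta}-\mu_r)_+\le\beta$. Similarly, $F_0-\kappa$ is the maximum of $2m$ linear functions, each $\sqrt{|Z|}$-Lipschitz, so $\E(F_0-2\kappa)_+\le2m\beta$. In particular, $\mu_0\le2\kappa+2m\beta$.

For $1\le r\le d$, unrolling \eqref{eq:max} gives
\[F_r\le\max(2\kappa,\mu_{r-1})+(F_0-2\kappa)_++\sum_{r'<r}\ \sum_{\theta\in\Theta\setminus\{1\}}(F_{r',\theta}-\mu_{r'})_+.\]
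Taking expectations, $\mu_r\le\max(2\kappa,\mu_{r-1})+(2m+dk)\beta$. We conclude that
\[w_d(Z)\le\mu_d\le2\kappa+(d+1)(2m+dk)\beta=2\kappa+2\sqrt{|Z|}.\qedhere\]
\end{proof}

\section{Applications of the pruning lemma}

All our theorems use the same algorithm, with different parameters and, for Theorem~\ref{thm:spencer}, a small modification. We describe it first.

\para{The schedule} Time is divided into \emph{epochs}. An epoch has parameters $s_0>s_1>\dots>s_L=1$, which are powers of two, and it consists of the times $t=0,1,\dots,s_0-1$. One update leads from each time to the next, and from the last time of an epoch to time $0$ of the next epoch. We write $p^t,q^t$ for the vectors at time $t$, and $e^t=q^t-p^t$. We will ensure that $\|p^0\|_1\le4s_0$, and that each epoch is at most twice as long as the previous one.

For $t>0$, the \emph{level} of $t$ is the smallest $i\ge1$ such that $s_i$ divides $t$. Its \emph{step} is $s(t)=s_i$, and its \emph{parent} is $t'=t-s_i$. Following parents leads from $t$ to $0$. This chain uses fewer than $s_{i-1}/s_i$ steps of level $i$, and its steps add up to $t$. Let $\dep(t)$ be the number of steps, and let
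\[D=\sum_{i=1}^L(s_{i-1}/s_i-1)<s_0,\qquad d(t)=D-\dep(t)\ge0.\]
Let $r^t$ be $q^{t'}$ restricted to the items that are live at time $t$; it is zero on items inserted after $t'$. For $t=0$, we use the conventions $s(0)=4s_0$, $r^0=0$, and $e^{t'}=0$.

\para{The algorithm} Each epoch uses one test family. At time $t$, we output
\begin{equation}\label{eq:alg}
q^t\in\arg\min\big\{\Phi_{d(t)}(q-p^t):\ q\text{ is a $0/1$ vector on the live items, }\|q-r^t\|_1\le12s(t)\big\}.
\end{equation}

\begin{lemma}\label{lem:recourse}
The total recourse at times $1,\dots,T$ of an epoch is at most $24LT$. The recourse at the start of the next epoch is $O(s_0)$.
\end{lemma}

\begin{proof}
Let $t>0$ have level $i$. The chain of $t-1$ reaches $t'$ by steps that add up to $s_i-1$. An item that is live at times $t-1$ and $t$, and has different values at these times, must change its value in one of these steps or in the step from $t'$ to $t$. Here its value before insertion counts as $0$. By \eqref{eq:alg}, there are at most $24s_i$ such items. At most $T/s_i$ of the times $1,\dots,T$ have level $i$, which proves the first claim.

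For the second claim, \eqref{eq:alg} gives $\|q^t\|_1\le48s_0+12t\le60s_0$. The first output of the next epoch has at most $96s_0$ ones.
\end{proof}

\begin{lemma}\label{lem:step}
Fix a time $t$, and let $s=s(t)$ and $d=d(t)$. There is a vector $\tilde p$ on the live items, with entries in $[0,1]$, such that
\[\|\tilde p-r^t\|_1\le4s\qquad\text{and}\qquad\Phi_d(\tilde p-p^t)\le\Phi_{d+1}(e^{t'})+2\delta s.\]
Let $Q$ have independent $0/1$ entries with $\E Q=\tilde p$. For any fixed $0/1$ vector $z$ on the live items, and $Z=\{j:Q_j\ne z_j\}$, we have
\[\Phi_d(e^t)\le\Phi_d(\tilde p-p^t)+9\,\E w_d(Z).\]
\end{lemma}

\begin{proof}
Let $u=r^t-p^t$. We claim that $\|u-e^{t'}\|_1\le s$. For $t=0$, this is the assumption $\|p^0\|_1\le4s_0$. For $t>0$, an item that is live at exactly one of the times $t',t$ contributes at most $1$, which we charge to its insertion or deletion. An item that is live at both times contributes $|p^t_j-p^{t'}_j|$, which we charge to the updates that move $p$.

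Let $v$ be given by Lemma~\ref{lem:pruning}, and set $\tilde p=p^t+v$. Each $\tilde p_j$ lies between $p^t_j$ and $r^t_j$, and $\tilde p-r^t=v-u$. This proves the first part.

We have $\E\|Q-r^t\|_1=\|\tilde p-r^t\|_1\le4s$, and $\E\Phi_d(Q-\tilde p)\le3\,\E w_d(Z)$ by Fact~\ref{fact:sym}. By Markov's inequality, there is an outcome in which both quantities are at most three times these bounds. That outcome is feasible in \eqref{eq:alg}, and the triangle inequality finishes the proof.
\end{proof}

\subsection{Chernoff-like bounds}

\begin{proof}[Proof of Theorem~\ref{thm:chernoff}]
We treat the first statement as the case $\eta=0$. At the start of an epoch, let $s_0=2^k$ be the largest power of two that is at most $\max(1,\|p^0\|_1/2)$. Then $\|p^0\|_1<4s_0$. An update changes $\|p\|_1$ by at most $1$. Hence $s_0\le M$ throughout the epoch, and the next epoch has length at most $2s_0$.

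Use the labeled family with $\delta=1/s_0$. Let $s_i=s_0/2^{k_i}$, where
\[k_0=0,\qquad k_1=\min(k,\lfloor2\eta k\rfloor+1),\qquad k_i=\min(k,\lfloor3k_{i-1}/2\rfloor+1)\quad(i\ge2),\]
and let $L$ be the first index with $k_L=k$. Then $L=O(\log(k+1))$, and also $L=O(\log(1/\eta))$ if $\eta>0$. Lemma~\ref{lem:recourse} gives the recourse bounds.

Apply Lemma~\ref{lem:step} with $z=r^t$, so that $\E|Z|\le4s(t)$. Let $\Lambda=\log(2ms_0)$. Since $d(t)<s_0$, Lemma~\ref{lem:labeled} and Jensen's inequality give
\[\Phi_{d(t)}(e^t)\le\Phi_{d(t)+1}(e^{t'})+2\delta s(t)+O\big(\sqrt{s(t)\Lambda}\big).\]
Note that $d(t')=d(t)+1$ for $t>0$. Summing along the chain of $t$, including time $0$, we obtain
\[\|Ae^t\|_\infty\le\Phi_{d(t)}(e^t)\le10+O(\sqrt\Lambda)\Big(\sqrt{s_0}+\sum_{i=1}^L\frac{s_{i-1}}{s_i}\sqrt{s_i}\Big).\]
The $i$-th summand equals $\sqrt{s_0}\cdot2^{k_i/2-k_{i-1}}$. For $i=1$, this is at most $\sqrt2\,s_0^{1/2+\eta}$. For $i\ge2$, it is at most $\sqrt{2s_0}\cdot2^{-k_{i-1}/4}$, and $k_{i-1}\ge i-1$. Thus the sum is $O(s_0^{1/2+\eta})$, as needed.
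\end{proof}

\subsection{Bernstein-like bounds and arbitrary norms}

Here we use the \emph{binary schedule} $s_i=s_0/2^i$, for which $D=L=\log_2s_0$, and the full family with $\delta=1/s_0$. In every epoch, $s_0$ is the smallest power of two that is at least $M$ (for Theorem~\ref{thm:bernstein}) or $N$ (for Theorem~\ref{thm:norms}). Lemma~\ref{lem:recourse} gives both recourse bounds.

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
Define
\[\nu=18\big(\sqrt{2\ln(4m)}+L\sqrt{2\ln(L+1)}\big),\qquad\lambda=(L+1)\nu+10,\qquad\Delta_i=\sigma_i+\lambda.\]
Then $\lambda=O(\log^{5/2}(mM))$ and $\lambda^2\ge\ln m$. Let $\G_0$ be the convex hull of the $4m$ tests $j\mapsto\pm a_{ij}/\Delta_i$ and $j\mapsto\pm a_{ij}^2/\Delta_i$. We show by induction on $\dep(t)$ that
\begin{equation}\label{eq:ind}
\Phi_{d(t)}(e^t)\le(\dep(t)+1)\nu+2\delta(4s_0+t).
\end{equation}
The right-hand side is at most $\lambda$, so this implies the theorem.

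Let $\tilde p$ be as in Lemma~\ref{lem:step}. By the induction hypothesis, or directly if $t=0$,
\[\Phi_{d(t)}(\tilde p-p^t)\le\dep(t)\nu+2\delta(4s_0+t)\le\lambda.\]
The tests with squared entries now give $\sum_j\tilde p_ja_{ij}^2\le\sigma_i^2+\lambda\Delta_i\le\Delta_i^2$.

Take $z=0$ in Lemma~\ref{lem:step}. Then $\sigma(Z)^2=\max_iX_i$, where $X_i=\sum_jQ_ja_{ij}^2/\Delta_i^2$. The variable $\lambda^2X_i$ is a sum of independent terms in $[0,1]$ with total mean at most $\lambda^2$. Hence $\E\exp(\lambda^2X_i)\le\exp(2\lambda^2)$, and
\[\E\max_iX_i\le\lambda^{-2}\ln\sum_i\E\exp(\lambda^2X_i)\le2+\lambda^{-2}\ln m\le3.\]
Thus $\E\sigma(Z)\le2$. Fact~\ref{fact:conc} gives $w_0(Z)\le\sigma(Z)\sqrt{2\ln(4m)}$. By Lemma~\ref{lem:full}, $9\,\E w_{d(t)}(Z)\le\nu$, and \eqref{eq:ind} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
Rescale so that $\rho=1$. By Jensen's inequality, the bound on random signed sums also holds for every subset $Z$ of the live items. In particular, all vectors lie in the unit ball. Let $\G_0$ be the unit ball of the dual norm, so that $\Phi_0(u)=\|Au\|$.

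Khintchine's inequality gives $\sigma(Z)=O(1)$. Conditioning on the values $|\gamma_j|$ and using the contraction principle for random signs~\cite{LT91} gives $w_0(Z)\le\E\max_{j\in Z}|\gamma_j|=O(\sqrt{\log N})$. By Lemma~\ref{lem:full}, $w_d(Z)=O(\log N\sqrt{\log\log N})$ for all $d\le L$. The theorem follows by summing Lemma~\ref{lem:step} over the at most $L+1$ times on a chain.
\end{proof}

\subsection{Spencer's bound}

Now $p_j=1/2$, and we write $x^t=2e^t$ for the signs. Let $C$ be a sufficiently large absolute constant, and set
\[\Lambda=\log_2(2mN),\qquad B=n/\Lambda^8,\qquad\tau=C\sqrt N\Lambda^3.\]
Let $s_0$ be the largest power of two that is at most $\max(1,B\sqrt n/(56\tau))$. Let $\delta$ be the smaller of $1$ and the least power of two that is at least $8\tau/B$. We use the binary schedule, and the full family over the standard base with floor $\delta$. Both $L$ and $k$ are at most $\Lambda$, so Lemma~\ref{lem:full} gives
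\begin{equation}\label{eq:w}
w_d(Z)=O\big(\sqrt{|Z|}\,\Lambda^2\big)\qquad\text{for all }d\le L.
\end{equation}

\para{Sparse clipping} Fix an epoch, and let $S$ be the set of items that are live at time $0$. We keep each test $g$ together with the base test $\ell$ from which it arose, and we allow only clippings that affect few items of $S$. Formally, let $\Pc_0=\{(\ell,\ell):\ell\in\G_0\}$ and
\[\Pc_{d+1}=\conv\big\{(\ell,\clip_\theta g):\ (\ell,g)\in\Pc_d,\ \theta\in\Theta,\ |\{j\in S:|g_j|>\theta\}|\le B\big\}.\]
Since $\theta=1$ is always allowed, $\Pc_d\subseteq\Pc_{d+1}$. Also, $(\ell,g)\in\Pc_d$ implies $\ell\in\G_0$ and $g\in\G_d$. Let $\F_d\subseteq\R^S$ be the set of restrictions to $S$ of the differences $g-\ell$ with $(\ell,g)\in\Pc_d$. It is convex and closed under negation.

\begin{claim}\label{cl:sparse}
$\E\sup_{f\in\F_L}\ip\gamma f=O(\sqrt B\Lambda^3)$.
\end{claim}

\begin{proof}
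All vectors in this proof are restricted to $S$. Lemma~\ref{lem:embed} in the appendix gives a map $\psi$ from $\G_0$ to a Euclidean space such that
\[\|\ell_1-\ell_2\|_\infty\le\|\psi(\ell_1)-\psi(\ell_2)\|_2\qquad\text{and}\qquad\E\sup_\ell\ip\gamma{\psi(\ell)}=O(\Lambda^2).\]
Let $W_d=\E\sup_{f\in\F_d}\ip\gamma f$. Fix $\theta\in\Theta$, and consider the pairs $(\ell,g)\in\Pc_d$ for which $\theta$ is allowed. With $f=g-\ell$, the new difference is
\[f'=\clip_\theta(\ell+f)-\ell=\operatorname{median}(f,\ -\theta-\ell,\ \theta-\ell).\]
Take two such pairs. In every coordinate, $|f'_1-f'_2|\le\max(|f_1-f_2|,|\ell_1-\ell_2|)$. In all but $2B$ coordinates, $f'_1=f_1$ and $f'_2=f_2$. Hence
\[\|f'_1-f'_2\|_2^2\le\|f_1-f_2\|_2^2+2B\|\psi(\ell_1)-\psi(\ell_2)\|_2^2.\]
Comparing $f'$ with $(f,\sqrt{2B}\,\psi(\ell))$ by Fact~\ref{fact:sf} gives $\E\sup\ip\gamma{f'}\le W_d+O(\sqrt B\Lambda^2)$.

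An allowed clipping moves $f$ by at most $\sqrt B$ in Euclidean norm, so $\|f'\|_2\le(d+1)\sqrt B$. By Fact~\ref{fact:conc}, the maximum over $\theta$ costs an additional $(d+1)\sqrt{2B\ln(k+1)}$. Thus $W_{d+1}\le W_d+O(\sqrt B\Lambda^2)$ for $d<L$, and $W_0=0$.
\end{proof}

\para{The starting coloring} We use the following partial coloring theorem.

\begin{fact}[Reis and Rothvoss~{\cite[Theorem 6]{RR20}}, with fixed parameters]\label{fact:partial}
There is an absolute constant $C_0$ with the following property. Let $K\subseteq\R^r$ be symmetric and convex with Gaussian measure at least $e^{-r}$. Let $H$ be a subspace of dimension at least $3r/4$, and let $y\in[-1,1]^r$. Then there is $z\in C_0K\cap H$ such that $y+z\in[-1,1]^r$ and at least $r/2$ entries of $y+z$ are $\pm1$.
\end{fact}

\begin{claim}\label{cl:start}
There is $x^0\in\{-1,1\}^S$ with
\[\|Ax^0\|_\infty=O\big(\sqrt{n\log(2m/n)}\big),\qquad\sup_{f\in\F_L}\ip{x^0}f=O(\sqrt n),\qquad\Phi_L(x^0)\le\tau.\]
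\end{claim}

\begin{proof}
Start from $0$, and repeatedly apply Fact~\ref{fact:partial} to the $r$ coordinates that are not yet $\pm1$. This takes at most $\Lambda$ phases. In a phase, let $K_1$ be the set of vectors $z$ on these coordinates with
\[\sup_{f\in\F_L}\ip zf\le C_1\sqrt B\Lambda^3\qquad\text{and}\qquad\Phi_L(z)\le C_1\sqrt N\Lambda^2.\]
By Jensen's inequality, setting some Gaussian coordinates to zero does not increase the expectation of a seminorm. Hence, for a large absolute constant $C_1$, Claim~\ref{cl:sparse}, \eqref{eq:w}, and Markov's inequality show that $K_1$ has Gaussian measure at least $1/2$.

If $r\ge4m$, use $K=K_1$ and $H=\{z:Az=0\}$. Otherwise, use $H=\R^r$ and
\[K=K_1\cap\big\{z:\|Az\|_\infty\le\sqrt{2r\ln(16m/r)}\big\}.\]
Each of the $m$ added slabs has Gaussian measure at least $1-r/(16m)$. The \v{S}id\'ak--Khatri inequality (see~\cite{RR20}) states that the Gaussian measure of the intersection of a symmetric convex set and a symmetric slab is at least the product of their measures. Thus $K$ has measure at least $\frac12e^{-r/8}\ge e^{-r}$.

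Now add up the phases. Only those with $r\le\min(N,4m)$ contribute to $Ax^0$, and $r$ at least halves each time. This gives the first bound. The other two totals are $O(\sqrt B\Lambda^4)=O(\sqrt n)$ and $C_0C_1\sqrt N\Lambda^3\le\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spencer}]
At time $0$ of an epoch, output the coloring $x^0$ of Claim~\ref{cl:start}. At times $t>0$, use the rule \eqref{eq:alg} with $\Phi_d$ replaced by
\[V_d(e)=\sup_{(\ell,g)\in\Pc_d}\big(\ip eg-\ip{e^0}\ell\big).\]
The first part of Lemma~\ref{lem:recourse} still applies, and starting an epoch costs at most $N$. So the amortized recourse is $O(L+N/s_0)=O((N/n)^{3/2}\Lambda^{11})$.

If $s_0=1$, then Claim~\ref{cl:start} already bounds the discrepancy. Otherwise, $s_0\le B\sqrt n/(56\tau)\le B/56$. The definition of $V_d$ and Claim~\ref{cl:start} give
\begin{equation}\label{eq:V}
\|Ae^t-Ae^0\|_\infty\le V_d(e^t),\qquad V_L(e^0)=O(\sqrt n),\qquad V_d(e+\xi)\le V_d(e)+\Phi_d(\xi).
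\end{equation}

Fix $t>0$, and let $s=s(t)$, $d=d(t)<L$, and $u=r^t-p^t$. As in Lemma~\ref{lem:step}, $\|u-e^{t'}\|_1\le s$. We next prove the analogue of the Pruning Lemma for $V_d$. Take $(\ell,g)\in\Pc_d$, and let $\theta$ and $v$ be given by Claim~\ref{cl:one} with $e=e^{t'}$. We claim that $(\ell,\clip_{2\theta}g)\in\Pc_{d+1}$. This is clear if $\theta\ge1/2$. Otherwise $\delta<1$, and so $\theta\ge\delta\ge8\tau/B$.

Let $U=\{j\in S:x^0_jg_j>\theta\}$. Live items have $|u_j|=1/2$. By Claim~\ref{cl:one}(a), at most $8s$ of them have $\sgn(u_j)g_j>\theta$. At most $s_0$ items of $S$ have been deleted, and at most $12s_0$ have changed sign along the chain of $t'$. All other items of $S$ have $\sgn(u_j)=x^0_j$. Hence $|U|\le21s_0$.

Let $\varphi=\clip_{2\theta}g-\clip_\theta g$. Both terms belong to $\G_L$, so $\ip{x^0}\varphi\ge-2\tau$. Now $x^0_j\varphi_j$ is at most $\theta$ on $U$, it is at most $0$ outside $U$, and it equals $-\theta$ whenever $x^0_jg_j<-2\theta$. Thus at most $|U|+2\tau/\theta$ items of $S$ have $x^0_jg_j<-2\theta$, and
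\[|\{j\in S:|g_j|>2\theta\}|\le2|U|+2\tau/\theta\le42s_0+B/4\le B.\]
This proves the claim.

By Claim~\ref{cl:one}(b), $\ip vg-\ip{e^0}\ell\le V_{d+1}(e^{t'})+2\delta s$. The left-hand side is affine in $v$ and linear in $(\ell,g)$. By the minimax theorem, a single shrinking $v$ of $u$ satisfies $\|u-v\|_1\le4s$ and $V_d(v)\le V_{d+1}(e^{t'})+2\delta s$. We round $p^t+v$ as in Lemma~\ref{lem:step}, with $z=r^t$. Using \eqref{eq:w} and \eqref{eq:V}, we get
\[V_d(e^t)\le V_{d+1}(e^{t'})+2\delta s+O(\sqrt s\,\Lambda^2).\]
The steps on the chain of $t$ are distinct powers of two with sum less than $s_0$. Since $\delta\le16\tau/B$, summing over them yields
\[\|Ae^t-Ae^0\|_\infty\le O(\sqrt n)+2\delta s_0+O(\sqrt{s_0}\,\Lambda^2)=O(\sqrt n).\]
Together with the bound on $\|Ax^0\|_\infty$, this proves the theorem.
\end{proof}

\appendix
\section{A Euclidean embedding of the standard base}

The following lemma combines Maurey's sampling argument with the usual chaining construction.

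\begin{lemma}\label{lem:embed}
Let $G\subseteq[-1,1]^S$ be the convex hull of $2m$ points, where $|S|\le N$, and let $\Lambda=\log_2(2mN)$. There is a bounded map $\psi$ from $G$ to a Euclidean space such that $\|\ell_1-\ell_2\|_\infty\le\|\psi(\ell_1)-\psi(\ell_2)\|_2$ for all $\ell_1,\ell_2\in G$, and $\E\sup_{\ell\in G}\ip\gamma{\psi(\ell)}=O(\Lambda^2)$.
\end{lemma}

\begin{proof}
Let $\ell\in G$ and $r\ge1$. Write $\ell$ as a convex combination of the $2m$ points, and average $\lceil2\cdot4^r\ln(4N)\rceil$ independent samples from it. By Hoeffding's inequality and a union bound over $S$, the average is within $2^{-r}$ of $\ell$ in every coordinate with positive probability. Fix such an average $\pi_r(\ell)$. The range $\mathcal N_r$ of $\pi_r$ satisfies $\ln|\mathcal N_r|=O(4^r\Lambda^2)$. Also set $\pi_0(\ell)=0$, which is within $1$ of $\ell$.

Let $R=\lceil\log_2N\rceil$. The vector $\psi(\ell)$ consists of $R+1$ blocks. For $1\le r\le R$, block $r$ lies in $\R^{\mathcal N_r}$ and equals $2^{2-r}$ times the unit vector indexed by $\pi_r(\ell)$. The last block is $\ell-\pi_R(\ell)\in\R^S$.

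Suppose that $\pi_r(\ell_1)\ne\pi_r(\ell_2)$ for some $r\le R$, and take the first such $r$. Then $\|\ell_1-\ell_2\|_\infty\le2\cdot2^{-(r-1)}=2^{2-r}$, and block $r$ alone accounts for this distance. If there is no such $r$, the last blocks differ by exactly $\ell_1-\ell_2$. Finally, by Fact~\ref{fact:conc},
\[\E\sup_\ell\ip\gamma{\psi(\ell)}\le\sum_{r=1}^R2^{2-r}\sqrt{2\ln|\mathcal N_r|}+2^{-R}|S|=O(\Lambda^2).\qedhere\]
\end{proof}

\end{document}
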